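# Universality of fully supported measures with vanishing center Lyapunov exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every closed manifold $M$ of dimension at least 3 we construct open sets of diffeomorphisms with a partially hyperbolic attractor carrying fully supported Bernoulli measures whose center Lyapunov exponents all vanish. The center dimension can be any number up to $\dim M-2$, which is optimal. The sets are $C^1$-open for one-dimensional center and $C^{1+\alpha}$-open otherwise. In fact, every aperiodic ergodic system with entropy below a sharp positive threshold is realized by a fully supported measure with zero center exponents. We also prove a version for diffeomorphisms with one-dimensional center, a minimal strong foliation and a blender.

## 1. Introduction

A compact invariant set $\Lambda$ of a diffeomorphism $f$ is *partially hyperbolic* if it has a dominated splitting $E^s\oplus E^c\oplus E^u$ into nontrivial bundles, with $E^s$ uniformly contracted and $E^u$ uniformly expanded. Call an ergodic measure on $\Lambda$ *neutral* if all its Lyapunov exponents along $E^c$ are zero.

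### Previous results

Gorodetski, Ilyashenko, Kleptsyn and Nalsky [GIKN] found nonremovable zero exponents for skew products. Kleptsyn and Nalsky [KN] obtained $C^1$-open sets of diffeomorphisms with such exponents. Nalsky [N] then proved that every closed manifold of dimension at least 4 carries a $C^1$-open set of diffeomorphisms with a partially hyperbolic attractor that is the support of a nonatomic ergodic measure with one zero exponent.

For one-dimensional center, later work gave neutral measures with positive entropy [BBD2] and with full support [BBD3, BZ]. The strongest results I know are these.

* Bonatti, Díaz and Kwietniak [BDK] obtain full support and positive entropy simultaneously, $C^1$-robustly.
* Díaz, Gelfert, Rams and Zhang [DGRZ] assume minimal strong foliations and blender-horseshoes of both types. They show that neutral measures realize every entropy below the supremum of their entropies.
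* For elliptic matrix cocycles, Díaz, Gelfert and Rams [DGR] construct *loosely* Bernoulli measures with zero exponent.

Several zero exponents were obtained by Wang and Zhang [WZ] for certain homoclinic classes of $C^1$-*generic* diffeomorphisms. Bochi, Bonatti and Díaz [BBD1] obtained them robustly for *iterated function systems*, with either full support and zero entropy ($C^2$-open), or positive entropy without full support ($C^1$-open). In [BBD1, §1.3] they propose finding open sets of diffeomorphisms with multidimensional center and neutral measures. They also ask whether full support and positive entropy can be combined.

### New results

Put
$$h_0(f,\Lambda)=\sup\{h_\mu(f):\mu\text{ is a neutral measure on }\Lambda\}.$$
Say that $\Lambda$ is **$h$-universal** if every aperiodic ergodic automorphism of a standard probability space with entropy less than $h$ is isomorphic to $(\Lambda,\mu,f)$ for some *neutral* measure $\mu$ with $\operatorname{supp}\mu=\Lambda$. This cannot hold for $h>h_0(f,\Lambda)$. When it holds, there are fully supported neutral Bernoulli measures of every entropy in $(0,h)$.

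**Theorem A.** *Let $M$ be a closed manifold, $1\le\kappa\le\dim M-2$ and $0<\alpha<1$. There are a $C^\infty$ diffeomorphism $F$ of $M$ and a neighborhood $\mathcal U$ of $F$, in $\mathrm{Diff}^1(M)$ if $\kappa=1$ and in $\mathrm{Diff}^{1+\alpha}(M)$ if $\kappa\ge2$, with the following property. Every $f\in\mathcal U$ has a locally maximal, topologically mixing, partially hyperbolic attractor $\Lambda_f$ with $\dim E^c=\kappa$. Moreover, $h_0(f,\Lambda_f)>0$ and $\Lambda_f$ is $h_0(f,\Lambda_f)$-universal.*

**Theorem B.** *Let $f\in\mathrm{Diff}^1(M)$ be partially hyperbolic on $M$, with $\dim E^c=1$. Assume that its strong unstable foliation is minimal, and that it has an unstable blender-horseshoe and a periodic orbit with contracting center. Then $M$ is $h$-universal for some $h>0$.*

*If moreover the strong stable foliation is minimal and $f$ has a stable blender-horseshoe, then $M$ is $h_0(f,M)$-universal.*

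For $\kappa=1$, Theorem A contains Nalsky's theorem, extends it to dimension 3, and prescribes the isomorphism class of the measure. For $\kappa\ge2$ it gives the open sets proposed in [BBD1], with full support and positive entropy together. To my knowledge, neither robust neutral Bernoulli measures nor open sets in $\mathrm{Diff}^r(M)$ with several zero exponents were known. By Ruelle's inequality for $f$ and $f^{-1}$, an ergodic measure of positive entropy has at most $\dim M-2$ zero exponents, so the range of $\kappa$ is optimal. I do not know whether $\mathcal U$ can be $C^1$-open when $\kappa\geq2$.

The second part of Theorem B has the hypotheses of [DGRZ, Theorem A]. It prescribes the isomorphism class, and not only the entropy, and it gives full support. The hypotheses of the first part hold, for $f$ or $f^{-1}$, on an open and dense subset of the robustly transitive, robustly nonhyperbolic, partially hyperbolic diffeomorphisms with one-dimensional center; see [DGRZ, §1.5].

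**Method.** We show that orbits with almost neutral center can be glued, with short gaps, into orbits that are much closer to neutral. We then repeat this along nested Rokhlin towers of the given system. Successive improvement of exponents comes from [GIKN], and control along unstable discs from [BBD2]. Our steering of matrices is related to maneuverability in [BBD1] and the covering condition in [FNR]. Lemma 3 is a quantitative form of an argument of Pujals and Sambarino [PS]. Deriving universality from specification-like properties is the theme of [QS, Bu, CM].

### Classical tools

Write $d_n(x,y)=\max_{0\le j<n}d(f^jx,f^jy)$. Besides invariant manifold theory [HPS] and basic ergodic theory, we use the following results. Here $\mu$ is ergodic for $f$, and $(X,\nu,S)$ is an aperiodic ergodic automorphism.

* **Katok** [Ka]. If $h'<h_\mu(f)$ and $\delta$ is small, then for large $n$ every Borel set of measure at least $1/2$ contains at least $e^{h'n}$ points at pairwise $d_n$-distance greater than $\delta$.
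* **Return times** [DW, V]. Let $R_m(x,\delta)=\min\{j\ge1:d_m(f^jx,x)<\delta\}$. Then $\lim_{\delta\to0}\liminf_m\frac1m\log R_m(x,\delta)=h_\mu(f)$ almost everywhere.
* **Alpern** [A]. For every integer $H\ge1$ there is a set of positive measure in $X$ whose return times all belong to $\{H,H+1\}$.
* **Krieger** [Kr]. If $h(S)<\infty$, then $S$ has a generating partition with at most $e^{h(S)}+1$ atoms.

## 2. A criterion

In §§2–4, $f$ is $C^1$ and $\Lambda$ is a partially hyperbolic set that is a union of strong unstable leaves $W^u(x)$. Let $W^u_r(x)$ be the ball of radius $r$ in the leaf, and put $E^{cs}=E^s\oplus E^c$. We use a continuous adapted norm on $T_\Lambda M$ [Go]. Thus the three bundles are orthogonal and, for some $\theta<1$,
$$\|Df|E^s\|<\theta,\qquad \|Df^{-1}|E^u\|<\theta,\qquad \|Df|E^{cs}_x\|\,\|(Df|E^u_x)^{-1}\|<\theta .$$

For a linear isomorphism $A$ put $\langle A\rangle=\log\max(\|A\|,\|A^{-1}\|)$. This is nonnegative, and $\langle AB\rangle\le\langle A\rangle+\langle B\rangle$. Define
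$$a_n(x)=\langle Df^n|E^c_x\rangle,\qquad L=\max_\Lambda a_1 .$$
By the subadditive ergodic theorem, an ergodic $\mu$ is neutral if and only if $\inf_N\frac1N\int a_N\,d\mu=0$. Also $\|Df^N|E_x^{cs}\|\le e^{a_N(x)}$.

Consider the following conditions. They do not depend on the choice of norm.

* **(H1)** There is $C\ge1$ such that $f^t(W^u_1(z))$ meets $B(x,\rho)$ whenever $x,z\in\Lambda$, $0<\rho\le\frac12$ and $t\ge C\log(1/\rho)$.
* **(H2)** For every $r$, $\sup\{|a_n(x)-a_n(y)|:x\in\Lambda,\ f^ny\in W^u_r(f^nx)\}=o(n)$.
* **(H3)** There are $r,C>0$ and a sequence $e_n=o(n)$ such that, for all $x\in\Lambda$, $t\ge0$ and $s\ge C(a_t(x)+1)$, some $y$ satisfies $f^ty\in W^u_r(f^tx)$ and $a_{t+s}(y)\le e_{t+s}$.

If $\dim E^c=1$, put $\varphi_n(x)=\log\|Df^n|E^c_x\|$, so that $a_n=|\varphi_n|$. In this case we also consider:

* **(±)** There are $r,c,C>0$ such that every $W^u_r(x)$, $x\in\Lambda$, contains points $y^\pm$ with $\pm\varphi_s(y^\pm)\ge cs-C$ for all $s\ge0$.

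**Theorem C.**

(I) *If (H1), (H2) and (H3) hold, then $h_0(f,\Lambda)>0$ and $\Lambda$ is $h_0(f,\Lambda)$-universal.*

(II) *If $\dim E^c=1$, every strong unstable leaf is dense in $\Lambda$, and (±) holds, then $\Lambda$ is $h$-universal for some $h>0$.*

The proof occupies §§3–4. We first establish three lemmas.

**Lemma 1.** *Let $\dim E^c=1$. Then (H2) holds, even with $\varphi_n$ in place of $a_n$. If (±) holds, then $\varphi_s$ takes on each $W^u_r(x)$ every value $v$ with $|v|\le cs-C$, and (H3) holds.*

*Proof.* Let $\omega$ be a modulus of continuity of $\varphi_1$ along unstable leaves. If $f^ny\in W^u_r(f^nx)$, then
$$|\varphi_n(y)-\varphi_n(x)|\le e_n:=\sum_{j=1}^n\omega(\theta^jr)=o(n).$$
The second assertion is the intermediate value theorem on the connected set $W^u_r(x)$. For (H3), suppose $cs-C\ge a_t(x)$. Choose $w\in W^u_r(f^tx)$ with $\varphi_s(w)=-\varphi_t(x)$ and put $y=f^{-t}w$. Then $a_{t+s}(y)=|\varphi_t(y)-\varphi_t(x)|\le e_{t+s}$. ∎

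**Lemma 2.** *Given $N\ge1$ and $\gamma,\delta>0$, there is $\rho>0$ with the following property. Suppose that $x\in\Lambda$ and*
$$s_l:=\sum_{0\le i<l}\big(\log\|Df^N|E^{cs}_{f^{iN}x}\|+\gamma\big)\le Q\qquad(0\le l\le k).$$
*If $z\in\Lambda$ and $d(z,x)<\rho e^{-Q}$, then some $y\in W^u_1(z)$ satisfies*
$$d_{kN+1}(x,y)<\delta,\qquad d(f^{kN}x,f^{kN}y)\le\delta e^{s_k-Q}.$$

*Proof.* Use exponential charts at the points $f^{lN}x$, with coordinates $(v,w)\in E^{cs}\oplus E^u$ and the maximum norm. On a ball of sufficiently small uniform radius $\rho_1$, the map $f^N$ reads
$$(v,w)\mapsto\big(Av+e'(v,w),\,Bw+e''(v,w)\big).$$
Here $e',e''$ vanish at $0$ and have a Lipschitz constant $\tau$ so small that $\|A\|+\tau\le e^\gamma\|A\|$ and $\|B^{-1}\|(\|A\|+2\tau)<1$.

Put $r_l=\rho_1e^{s_l-Q}\le\rho_1$. We construct, by downward induction, 1-Lipschitz maps $\psi_l$ from the $r_l$-ball of $E^{cs}$ to $E^u$ with $\psi_l(0)=0$. Let $\psi_k=0$, and let $\psi_l(v)$ be the solution $w$ of
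$$w=B^{-1}\big[\psi_{l+1}(Av+e'(v,w))-e''(v,w)\big].$$
By the inequalities on $\tau$, the right side is a well-defined contraction of $\{\|w\|\le\|v\|\}$, and its fixed point is 1-Lipschitz in $v$. The graphs $D_l$ of these maps satisfy $f^ND_l\subset D_{l+1}$. If $\rho_1$ is small enough in terms of $N$ and $\delta$, every $y\in D_0$ therefore satisfies both conclusions.

In the chart at $x$, nearby local strong unstable manifolds are $\frac12$-Lipschitz graphs over a ball of uniform size in $E^u$. So there is a uniform $c>0$ such that $W^u_1(z)$ meets $D_0$ whenever $d(z,x)<cr_0$. Take $\rho=c\rho_1$. ∎

To verify (H1) we use a form of the property SH of [PS].

* **(SH)** There are $c,C>0$ such that for each $x\in\Lambda$ there is $y\in\Lambda$ with
$$d(f^jx,f^jy)\le Ce^{-cj}\quad(j\ge0),\qquad \|Df^k|E^c_{f^{-j}y}\|\le Ce^{-ck}\quad(0\le k\le j).$$

**Lemma 3.** *Assume (SH). There is $\rho_*>0$ such that (H1) holds provided that, for some $R$, every $W^u_R(z)$ is $\rho_*$-dense in $\Lambda$. The same $\rho_*$ works for all $C^1$-nearby diffeomorphisms and their sets of this kind in a small neighborhood of $\Lambda$, if they satisfy (SH) with the same constants.*

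*Proof.* Choose $N$ so that $\|Df^N|E^{cs}_{f^{-j}y}\|\le\frac14$ for all $j\ge N$ and all points $y$ given by (SH). Let $\rho_*$ be given by Lemma 2 for $N$, $\gamma=\log2$ and $\delta=1$. All choices in that proof are uniform under small $C^1$ perturbations.

Fix $t_0$ so that $f^t(W^u_1(z))\supset W^u_{R+1}(f^tz)$ for all $z\in\Lambda$ and $t\ge t_0$. Given $x,z\in\Lambda$ and $j,k\geq1$, let $y$ be the point given by (SH) for $f^{-j}x$. Apply Lemma 2 at $f^{-kN}y$ with $Q=0$. For every $t\ge t_0$ we obtain $w\in f^t(W^u_1(z))$ with $d(f^{kN}w,y)\le2^{-k}$. Hence
$$d(f^{j+kN}w,x)\le\operatorname{Lip}(f)^j\,2^{-k}+Ce^{-cj}.$$
This is less than $\rho$ for suitable $j,k=O(\log(1/\rho))$, which proves (H1). ∎

If every strong unstable leaf is dense, then by compactness and continuity of the leaves, for every $\rho>0$ there is $R$ such that every $W^u_R(z)$ is $\rho$-dense. We use this without further comment.

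## 3. Gluing

Call $Y\subset\Lambda$ **$\varepsilon$-good** if there is $N$ such that for every $\delta>0$ and all sufficiently large $n$, every $x\in Y$ satisfies:

* **(G1)** $\sum_{0\le i<n/N}a_N(f^{iN}x)\le\varepsilon n$.
* **(G2)** For every $z\in\Lambda$, the set $f^{\lceil\varepsilon n\rceil}(W^u_2(z))$ contains a point $y$ with $d_n(x,y)<\delta$.

An $\varepsilon$-good set is also good for every larger constant.

**Lemma 4.** *Assume (H1) with constant $C$. If for some $N$ condition (G1) holds on $Y$ for all large $n$, then $Y$ is $3C\varepsilon$-good.*

*Proof.* Lemma 2 applies to $x\in Y$ with $\gamma=\varepsilon$, $k=\lceil n/N\rceil$ and $Q=2\varepsilon n$. Put $u=\lceil3C\varepsilon n\rceil$. For large $n$, (H1) gives $z'\in f^u(W_1^u(z))$ within $\rho e^{-Q}$ of $x$. Lemma 2 gives the required point in $W^u_1(z')\subset f^u(W^u_2(z))$. ∎

**Proposition 5.** *In either case of Theorem C there is $C_*\ge1$ with the following property. Let $\varepsilon,\varepsilon',\delta\in(0,1)$ and let $Y$ be $\varepsilon$-good. For every sufficiently large $n$, writing $H=\lceil(1+C_*\varepsilon)n\rceil$, there is a compact $\varepsilon'$-good set $Y'$ such that:*

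1. *$f(Y')\subset Y'$, and $a_{N'}\le\varepsilon'N'$ on $Y'$ for some $N'\ge1$.*
2. *Given $q\in\Lambda$, points $x_1,\dots,x_p\in Y$ with $p\ge0$, and integers $t_1\ge2H$, $t_{i+1}\ge t_i+H$, there is $y\in Y'$ with*
$$d(y,q)<\delta,\qquad d_n(f^{t_i}y,x_i)<\delta\quad(1\le i\le p).$$

*Proof.* Let $N$ be the integer in the definition of goodness of $Y$. Decrease $\delta$ so that $d(z,z')<\delta$ implies $|a_N(z)-a_N(z')|<\varepsilon$. Put $u=\lceil\varepsilon n\rceil$. Fix $\eta\in(0,1)$, independent of $n$ and small in terms of $\varepsilon$, $\varepsilon'$ and the constants of the system. In particular we require $2\eta H\le\varepsilon n$.

*Modifications.* Let $r\ge2$ be at least the radius in (H3) or (±). To *modify $y$ at time $t$* means to replace it by a point $y'$ with $f^ty'\in W^u_r(f^ty)$. We start from $y=q$ and modify at strictly increasing times. The modifications at times $\ge t$ together move $f^{t-j}y$, for $j\geq 0$, along its unstable leaf by at most
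$$\theta^jr/(1-\theta).\tag{1}$$
In particular the process converges.

Choose integers $0=\sigma_0<\sigma_1<\cdots$ that include all the $t_i-u$ and whose consecutive differences lie in $[H,2H]$. This is possible because every integer $\ge H$ is a sum of integers in $[H,2H]$. We treat the consecutive intervals $[\sigma,\sigma')$ in order, each in two stages.

*First stage: shadowing.* If $\sigma=t_i-u$, use (G2) to modify at time $\sigma$ so that $d_n(f^{t_i}y,x_i)<\delta/2$, and put $t=n+2u$. By (G1), subadditivity and the choice of $\delta$, we have $a_n(f^{t_i}y)\le2\varepsilon n+NL$. If $\sigma$ is not of this form, do nothing and put $t=u$. In both situations, for large $n$,
$$a_t(f^\sigma y)\le(2L+3)\varepsilon n,\qquad s:=\sigma'-\sigma-t\ge(C_*-3)\varepsilon n.\tag{2}$$

*Second stage: correction.* We modify at time $\sigma+t$. In case (I), (H3) lets us arrange
$$a_{\sigma'-\sigma}(f^\sigma y)=o(n).\tag{3}$$
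In case (II), apply Lemma 1 with $v=-\varphi_t(f^\sigma y)-\eta(\sigma'-\sigma)$, which satisfies $|v|\le(2L+4)\varepsilon n$. This arranges
$$\varphi_{\sigma'-\sigma}(f^\sigma y)=-\eta(\sigma'-\sigma)+o(n).\tag{4}$$
By (2), these steps are allowed once $C_*$ is large in terms of $L$ and the constants in (H3) or (±). This fixes $C_*$.

*The limit.* Let $y$ be the limit point. By (1), together with (H2) or Lemma 1, estimate (3) or (4) remains true for $y$, uniformly over all intervals and all data. No modification occurs before time $u$, or in $[t_i,t_i+n+u)$. So (1) gives the inequalities in assertion 2 for large $n$.

Put $K=4H(L+1)$. Splitting an arbitrary time interval at the points $\sigma_l$, we see that for large $n$ the point $y$ belongs to
$$Y'=\{z\in\Lambda:a_\ell(f^jz)\le\eta\ell+K\ \text{ for all }j,\ell\ge0\}\quad\text{in case (I)},$$
$$Y'=\{z\in\Lambda:|\varphi_\ell(f^jz)+\eta\ell|\le\tfrac12\eta\ell+K\ \text{ for all }j,\ell\ge0\}\quad\text{in case (II)}.$$
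These sets are compact and forward invariant. For large $N'$ we have $a_{N'}\le2\eta N'$ on $Y'$. This gives assertion 1, and also (G1) with constant $3\eta$. In case (I), Lemma 4 shows that $Y'$ is $\varepsilon'$-good, since $\eta$ is small.

In case (II), enlarge $N'$ so that $\|Df^{N'}|E^{cs}\|\le\frac14$ on $Y'$. Lemma 2 then applies at every point of $Y'$ with $\gamma=\log 2$, $Q=0$ and every $k$. Thus the precision $\rho$ needed to shadow does not depend on the length of the orbit segment. The sets $f^t(W^u_1(z))$ are $\rho$-dense for all large $t$, uniformly in $z$. So (G2) holds with any positive constant, and $Y'$ is $\varepsilon'$-good. ∎

## 4. Embedding ergodic systems

**Proposition 6.** *In either case of Theorem C, let $Y$ be an $\varepsilon$-good Borel set with $C_*\varepsilon\le\frac1{10}$, and let $\mu$ be ergodic with $\mu(Y)>\frac34$. Every aperiodic ergodic automorphism $(X,\nu,S)$ with*
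$$h(S)<(1-5C_*\varepsilon)\,h_\mu(f)$$
*is isomorphic to $(\Lambda,\mu',f)$ for a neutral measure $\mu'$ of full support.*

*Proof.* Choose $0<h<h'<h_\mu(f)$ with $h(S)<(1-5C_*\varepsilon)h$.

**Step 1: a code without overlaps.** Fix $\delta\in(0,1)$ so small that Katok's theorem applies to $h'$, and that $\liminf_m\frac1m\log R_m(x,3\delta)>0$ on a set of measure greater than $\frac34$. Let $n$ be large and $m=\lfloor\sqrt n\rfloor$. The set $\{x\in Y:R_m(x,3\delta)>n\}$ has measure greater than $\frac12$. So it contains at least $e^{h'n}$ points at pairwise $d_n$-distance greater than $\delta$.

We can cover $\Lambda$ by $e^{O(m)}$ sets of $d_m$-diameter at most $\delta$. One of them contains a subset $\mathcal C$ of these points with $\#\mathcal C\ge e^{hn}+1$. For $x,x'\in\mathcal C$ and $0\le j\le\frac34n$,
$$d_{n-j}(f^jx,x')\le\delta\quad\Longrightarrow\quad j=0\text{ and }x=x'.\tag{5}$$
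Indeed, the hypothesis gives $d_m(f^jx,x)\le2\delta$, which excludes $j\ge1$. For $j=0$ use the separation.

**Step 2: scales and blocks.** Put $\varepsilon_k=2^{1-k}\varepsilon$, $Y_1=Y$ and $\delta_1=\delta/2$. Given the $\varepsilon_k$-good set $Y_k$ and $\delta_k$, choose $n_k$ so large that Proposition 5 applies to $Y_k$ with parameters $\varepsilon_k,\varepsilon_{k+1},\delta_k/2$. Call the resulting objects $H_k$, $Y_{k+1}$ and $N_{k+1}$. Then choose $\delta_{k+1}\le\delta_k/2$ so that
$$a_{N_{k+1}}\le2\varepsilon_{k+1}N_{k+1}\ \text{ at all points of }\Lambda\text{ within }\delta_{k+1}\text{ of }Y_{k+1}.\tag{6}$$
We also take $n_1$ large enough for Step 1, and require
$$C_*\varepsilon_kn_k\ge100H_{k-1}^2\qquad(H_0=1).\tag{7}$$
In particular $H_k+2\le(1+2C_*\varepsilon_k)n_k\le\frac65n_k$.

For $k\ge2$ write $H=H_{k-1}$. A *$k$-pattern* is a set of integers $t_1<\dots<t_p$ with
$$t_1=2H,\qquad t_2-t_1=H+2,\qquad t_{i+1}-t_i\in\{H,H+1\}\ \ (i\ge2),\qquad t_p=n_k-H.$$
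The exceptional first gap will serve as a marker.

A *1-block* is an element $w\in\mathcal C$, and we put $y_w=w$. A *$k$-block* $w$ is a $k$-pattern with a $(k-1)$-block $w_i$ attached to each $t_i$. Fix a sequence $(q_k)$ in $\Lambda$ all of whose tails are dense. By Proposition 5, choose for each of the finitely many $k$-blocks a point $y_w\in Y_k$ with
$$d(y_w,q_k)<\delta_{k-1}/2,\qquad d_{n_{k-1}}(f^{t_i}y_w,y_{w_i})<\delta_{k-1}/2.\tag{8}$$
Say that $z$ *traces* the $k$-block $w$ at time $t$ if $d_{n_k}(f^tz,y_w)\le\delta_k$. By (8), it then traces each $w_i$ at time $t+t_i$.

**Claim.** *If $z$ traces $k$-blocks $w,w'$ at times $t,t'$ with $|t-t'|\le\frac34n_k$, then $t=t'$ and $w=w'$.*

For $k=1$ this is (5). Let $k\ge2$, and assume $t=0\le t'$. Denote the two patterns by $(t_l)$ and $(t'_i)$. Every number $t'+t_i'$ in $[t_1,t_p]$ lies within $(H+2)/2\le\frac34n_{k-1}$ of some $t_l$. By induction it equals $t_l$, and the attached blocks agree.

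By (7), this applies to $t'+t_1'$ and $t'+t_2'$. These numbers differ by $H+2$, and $(t_1,t_2)$ is the only pair in the pattern of $w$ with that difference. Hence $t'=0$. Now every $t'_i$ is some $t_l$, with the same attached block, and the converse holds by symmetry. So $w=w'$, which proves the Claim.

**Step 3: nested towers.** By Alpern's theorem choose $A_k\subset X$ with return times in $\{H_k,H_k+1\}$. Then $n_k\nu(A_k)\ge1-2C_*\varepsilon_k$.

Let $k\ge2$ and $H=H_{k-1}$. Every integer $\ge H^2$ is a sum of terms $H$ and $H+1$. So we can choose, measurably in $x\in X$, a $k$-pattern $P_k(x)$ that agrees with $\{t:S^tx\in A_{k-1}\}$ on $[2H^2,n_k-2H^2]$. For measurable $E\subset X$ put
$$\Phi_k(E)=\{S^tx:x\in E,\ t\in P_k(x)\}.$$
A $k$-pattern has at most $n_k/n_{k-1}$ elements, so
$$n_{k-1}\,\nu\big(\Phi_k(E)\triangle\Phi_k(E')\big)\le n_k\,\nu(E\triangle E').\tag{9}$$

Between consecutive visits of an orbit to $A_k$, its visits to $\Phi_k(A_k)$ and to $A_{k-1}$ agree outside two intervals of total length at most $4H^2+H_k+1-n_k$. Both sets have return times at least $n_{k-1}$. Since $\nu(A_k)\le1/n_k$, condition (7) gives
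$$n_{k-1}\,\nu\big(\Phi_k(A_k)\triangle A_{k-1}\big)\le\frac{2(4H^2+H_k+1-n_k+2n_{k-1})}{n_k}\le3C_*\varepsilon_k.\tag{10}$$

By (9) and (10), the limit in measure
$$B_k=\lim_{l\to\infty}\Phi_{k+1}\circ\dots\circ\Phi_l(A_l)$$
exists. Since $\sum_{l>k}\varepsilon_l=\varepsilon_k$, it satisfies
$$B_{k-1}=\Phi_k(B_k)\ \ \text{mod }0,\qquad n_k\nu(B_k)\ge1-5C_*\varepsilon_k.\tag{11}$$
If $E$ has return times at least $n_k$, then $\Phi_k(E)$ has return times at least $n_{k-1}$. Such bounds pass to limits in measure. Hence, after discarding an invariant null set, the sets $S^jB_k$ with $0\le j<n_k$ are disjoint. Let $X_k$ be their union, and call $j$ the *height* in $X_k$ of a point of $S^jB_k$. By (11), $X_k\subset X_{k+1}$ and $\nu(X_k)\to1$.

**Step 4: the map.** By Abramov's formula and (11), the first return map to $B_1$ has entropy $h(S)/\nu(B_1)<hn_1$. By Krieger's theorem there is a labeling $w_1:B_1\to\mathcal C$ that generates for this map. For $x\in B_k$, define recursively the $k$-block $w_k(x)$. Its pattern is $P_k(x)$, and the block attached to $t\in P_k(x)$ is $w_{k-1}(S^tx)$. Define $\pi_k:X_k\to\Lambda$ by
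$$\pi_k(S^jx)=f^j(y_{w_k(x)})\qquad(x\in B_k,\ 0\le j<n_k).$$

By (8), $d(\pi_k,\pi_{k+1})\le\delta_k/2$ on $X_k$. So $\pi=\lim\pi_k$ exists almost everywhere, and $d(\pi,\pi_k)\le\delta_k$ on $X_k$. A point of $X_k$ is not in the top level of $X_l$ for any $l>k$, so $\pi\circ S=f\circ\pi$. Thus $\mu'=\pi_*\nu$ is invariant and ergodic. For $x\in B_k$, the point $\pi(x)$ traces $w_k(x)$ at time $0$.

We have $\pi(B_k)\subset B(q_k,2\delta_{k-1})$ and $\nu(B_k)>0$, so $\mu'$ has full support. For $k\ge2$, forward invariance gives $\pi_k(X_k)\subset Y_k$. Hence (6) yields
$$\frac1{N_k}\int a_{N_k}\,d\mu'\le2\varepsilon_k+L\,\nu(X\setminus X_k)\longrightarrow0 .$$
So $\mu'$ is neutral.

**Step 5: injectivity.** By (7) and the Borel–Cantelli lemma, for almost every point and all large $k$, its height in $X_k$ lies in $[4H_{k-1},n_k-4H_{k-1}]$. Restrict to an invariant Borel set of full measure on which this and all the preceding statements hold, and on which the label sequences separate the points of $B_1$.

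Suppose $\pi(x)=\pi(x')=z$ and let $k$ be large. Let $j$ be the height of $x$ in $X_k$, and $j'$ the height of $x'$ in $X_{k+1}$. Then $j'-j\in[2H_k,n_{k+1}-H_k]$. So $j'-j$ is within $(H_k+2)/2$ of an element of $P_{k+1}(S^{-j'}x')$. Hence there is $t$ with $S^tx'\in B_k$ and $|t+j|\le\frac34n_k$.

The point $z$ traces $w_k(S^{-j}x)$ at time $-j$ and $w_k(S^tx')$ at time $t$. By the Claim, $t=-j$ and the two blocks coincide. Therefore $x$ and $x'$ visit $B_1$ at the same times in $[-j,n_k-j)$, with the same labels. These intervals exhaust $\mathbb Z$ as $k\to\infty$, so $x=x'$.

An injective Borel map between standard Borel spaces has a Borel inverse on its image. Thus $\pi$ is an isomorphism. ∎

**Proof of Theorem C.** Fix $\varepsilon$ with $C_*\varepsilon\le\frac1{10}$. Proposition 5, applied to $Y=\emptyset$ with small $\delta$, gives an $\varepsilon$-good set containing two distinct points $x,x'$. Apply it again to this set, with $\delta<d(x,x')/3$, $t_i=(i+1)H$ and arbitrary $x_i\in\{x,x'\}$. We obtain a compact, forward invariant, $\varepsilon$-good set of topological entropy at least $(\log2)/H$. By the variational principle it carries an ergodic measure of positive entropy. Proposition 6 now shows that $\Lambda$ is $h$-universal for some $h>0$. This proves (II), and shows that $h_0(f,\Lambda)>0$ in both cases.

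For (I), let $h(S)<h_0(f,\Lambda)$ and choose a neutral $\mu$ with $h_\mu(f)>h(S)$. Given $\eta>0$, choose $N$ with $\int a_N\,d\mu<\eta N/20$. By Birkhoff's theorem for $f^N$, the functions $\frac1n\sum_{i<n/N}a_N\circ f^{iN}$ converge almost everywhere to a function with integral less than $\eta/20$. By Markov's inequality and Egorov's theorem, (G1) holds with constant $\eta$, for all large $n$, on a set of measure greater than $\frac34$. This set is $3C\eta$-good by Lemma 4. For small $\eta$, Proposition 6 applies to $S$. ∎

## 5. Proof of Theorem B

We use only the basic intersection property of blender-horseshoes [BD]; see also [DGRZ]. An unstable blender-horseshoe is a hyperbolic set $\Delta^+$ on which $E^c$ is expanded. For some $R$, the disc $W^u_R(x)$ meets the local stable set of $\Delta^+$ for all $x$ in a nonempty open set. A stable blender-horseshoe $\Delta^-$ is an unstable one for $f^{-1}$.

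By minimality and compactness we can enlarge $R$ so that every $W^u_R(x)$ meets the local stable set of $\Delta^+$. The local stable manifold of the given periodic orbit is transverse to $E^u$ and has complementary dimension. So we can arrange that every $W^u_R(x)$ meets it too. The two intersection points give (±), and Theorem C(II) proves the first assertion.

Under the additional hypotheses, the same argument for $f^{-1}$ shows that every strong stable disc of some fixed radius meets the local unstable set of $\Delta^-$. This gives (SH). Lemmas 3 and 1 give (H1), (H2) and (H3), so Theorem C(I) applies. ∎

## 6. Proof of Theorem A

### 6.1. The model

Put $p=\dim M-\kappa\ge2$. Take a compactly supported $C^\infty$ diffeomorphism $T$ of $\mathbb R^p$ with a nontrivial mixing hyperbolic attractor $K$. For example, use a planar Plykin attractor [Pl] times a linear contraction. Let $V$ be a compact trapping neighborhood with $K=\bigcap_{j\geq0}T^j(V)$, and let $\lambda<1$ be a hyperbolicity rate. Passing to an iterate, assume that $T$ has a fixed point $b_0\in K$.

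Let $\mathcal P$ be the compact set of positive definite symmetric $\kappa\times\kappa$ matrices $P$ with $\langle P\rangle\le1$. For every $y\in\mathbb T^\kappa$ and $P\in\mathcal P$, some smooth diffeomorphism isotopic to the identity fixes $y$ with derivative $P$. By compactness there are smooth diffeomorphisms $g_0,\dots,g_I$ of $\mathbb T^\kappa$, isotopic to the identity, such that:

* (a) $g_0$ is the identity and $g_1$ is a minimal translation.
* (b) For all $y$ and $P\in\mathcal P$, some $i$ satisfies $\langle Dg_i(y)P^{-1}\rangle<\frac1{10}$.
* (c) For all $y$, some $i$ satisfies $\|Dg_i(g_i^{-1}y)\|<\frac12$.

Choose further points $b_1,\dots,b_I\in K$ and small open balls $V_i\ni b_i$, $0\le i\le I$, with disjoint closures. Choose a smooth family of diffeomorphisms $G_b$ of $\mathbb T^\kappa$, $b\in\mathbb R^p$, equal to $g_i$ for $b\in V_i$ and to the identity outside a compact set. Fix $\Gamma>\sup\|(DG_b(y))^{\pm1}\|$. For a large integer $m$ define
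$$F(b,y)=(T^mb,\,G_b(y)).$$
The torus $\mathbb T^\kappa$ embeds in $\mathbb R^{p+\kappa}$ with trivial normal bundle, so $\mathbb R^p\times\mathbb T^\kappa$ embeds as an open subset of $M$. Extend $F$ by the identity. In this section we use a metric that is the flat product metric near the support of $F$.

We first choose $m$ large, and then $f$ close to $F$. Constants $C$ do not depend on $m$. Constants $C_m$ may depend on $m$ but are uniform in $f$.

For large $m$, the set $\Lambda_F=K\times\mathbb T^\kappa$ is partially hyperbolic, with $E^c$ tangent to the fibers. Its strong leaves are graphs over the stable and unstable leaves of $K$. Write $G_b^j=G_{T^{m(j-1)}b}\circ\dots\circ G_b$ and $z=(b,y)$. The point $z'=(b',y')$ of the strong unstable, respectively strong stable, leaf of $z$ is given by
$$y'=\lim_j G^j_{T^{-mj}b'}\circ(G^j_{T^{-mj}b})^{-1}(y),\qquad\text{respectively}\qquad y'=\lim_j(G_{b'}^j)^{-1}\circ G^j_b(y).$$
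Summing geometric series of ratio $\Gamma\lambda^m<\frac12$, and writing $d^u$ for distance in an unstable leaf of $K$, we get
$$d(y,y')\le C\lambda^md^u(b,b')\quad\text{in the unstable case},\tag{12}$$
$$d(F^jz,F^jz')\le C\lambda^{mj}d(b,b')\quad(j\ge0)\quad\text{in the local stable case}.\tag{13}$$

For $f$ close to $F$ in $C^1$, let $\Lambda_f=\bigcap_{j\ge0}f^j(V\times\mathbb T^\kappa)$. We use two standard persistence facts [HPS, §§5–6].

**(P1)** As $f\to F$, the attractor $\Lambda_f$ lies in arbitrarily small neighborhoods of $\Lambda_F$. It is partially hyperbolic and is a union of strong unstable leaves. The bundles and the local strong manifolds depend continuously on $(f,z)$. The map $f^j$ contracts $E^s$ and local strong stable manifolds by a factor at most $C_m\lambda^{mj/2}$. The same holds for $f^{-j}$ on $E^u$ and on strong unstable leaves.

**(P2)** The fibers over $K$ form a normally hyperbolic lamination. Their local unstable manifolds $W^u_{\rm loc}(b)\times\mathbb T^\kappa$ have $C^1$-close continuations for $f$. Backward orbits of points of these continuations stay in the trapping region, so the continuations lie in $\Lambda_f$.

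Identify $E^c_z$ with $\mathbb R^\kappa$ by projection to the fiber. Let $A(z)$ and $A^t(z)$ be the matrices of $Df|E^c_z$ and $Df^t|E^c_z$. Then $A(b,y)$ is uniformly close to $DG_b(y)$, and $\|A^{\pm1}\|<\Gamma$. The difference between $a_t$ and $\langle A^t\rangle$ is bounded independently of $t$.

### 6.2. Condition (H1)

**Property (SH).** Let $O=\{(b,y):\|DG_b(y)\|<\frac12\}$. By (c) and compactness there is $\rho>0$, independent of $m$, such that for every $y$ some ball $B((b_i,g_i^{-1}y),2\rho)$ lies in $O$. We claim that for every $z\in\Lambda_f$ there is $z'\in\Lambda_f$ with
$$d(f^jz,f^jz')\le2^{-j-2}\rho\quad(j\ge0),\qquad \overline B(f^{-1}z',\rho)\subset O.\tag{14}$$

First let $f=F$ and $z=(b,y)$, and choose $i$ as above. Fix a small $\gamma>0$. By mixing and the local product structure of $K$, for all large $m$, uniformly in $b$, there is $b'\in K\cap W^s_\gamma(b)$ with $d(T^{-m}b',b_i)<\gamma$. Let $z'$ be the point over $b'$ in the strong stable leaf of $z$. By (13), $F^{-1}z'$ is within $C\gamma$ of $(b_i,g_i^{-1}y)$. So for small $\gamma$ we obtain (14), even with $2^{-j-3}$ in place of $2^{-j-2}$.

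The point $z'$ is a transverse intersection of the local strong stable manifold of $z$ with $W^u_{\rm loc}(b')\times\mathbb T^\kappa$. By (P1) and (P2), such an intersection persists, inside $\Lambda_f$, for nearby $f$ and nearby base points. The first inequality in (14) persists for large $j$ by the uniform contraction in (P1), and for the remaining finitely many $j$ by continuity. Compactness of $\Lambda_F$ proves the claim.

Given $x\in\Lambda_f$, put $z_0=x$ and $z_{j+1}=f^{-1}z_j'$. By (14), the limit $w=\lim_j f^jz_j\in\Lambda_f$ exists, and for $j\geq0$,
$$d(f^jw,f^jx)\le2^{-j}\rho,\qquad d(f^{-j}w,z_j)\le\rho/2 .$$
Hence $f^{-j}w\in O$ for all $j\ge1$. Since $\|A\|<\frac23$ on $O\cap\Lambda_f$, property (SH) holds with constants uniform in $f$.

**Density of leaves.** Fix a point $b_*\in K\cap V_1$ homoclinic to $b_0$ under $T$. For large $m$ we have $T^{mj}b_*\in V_0$ for all $j\ne0$.

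Every point $(b_0,y)$ is fixed by $F$, so its strong unstable leaf is invariant. This leaf contains $(b_*,y)$, whose forward orbit converges to $(b_0,g_1y)$. The closure of a leaf is a union of leaves. By induction and (a), the closure of $W^u(b_0,y)$ contains $\{b_0\}\times\mathbb T^\kappa$. It therefore contains the dense set $W^u(b_0)\times\mathbb T^\kappa$.

Any strong unstable leaf of $F$ projects onto a dense subset of $K$, so its closure contains some $(b_0,y)$. Thus all leaves are dense in $\Lambda_F$.

Let $\rho_*$ be given by Lemma 3. Choose $R$ so that all the discs $W^u_R(z)$ of $F$ are $\rho_*/2$-dense in $\Lambda_F$. By (P1), for $f$ close to $F$ all the discs $W^u_{R+1}(z)$ are $\rho_*$-dense in $\Lambda_f$. Lemma 3 gives (H1).

Every nonempty relatively open subset of $\Lambda_f$ contains an unstable disc. So (H1) also shows that $\Lambda_f$ is topologically mixing.

### 6.3. Choosing one matrix, and the case $\kappa=1$

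There is $R_1$, independent of $m$, such that every unstable disc of $K$ of radius $R_1$ meets every $V_i$. Put $r=2R_1$. By (b) and (12), the following holds for $f=F$ when $m$ is large:
$$\text{for all }z\in\Lambda_f\text{ and }P\in\mathcal P\text{ there is }z'\in W^u_r(z)\text{ with }\langle A(z')P^{-1}\rangle<\tfrac15.\tag{15}$$
By (P1) and compactness, it holds for all $f$ that are $C^1$-close to $F$.

Let $u_j(f)=\sup\{d(f^{-j}z,f^{-j}z'):z\in\Lambda_f,\ z'\in W^u_r(z)\}$. By (12) and (P1),
$$\limsup_{f\to F}u_j(f)\le C\lambda^{mj},\qquad u_j(f)\le C_m\lambda^{mj/2}.\tag{16}$$
So $\sum_{j\ge1}u_j(f)$ is as small as we wish, if $m$ is large and $f$ is close to $F$.

Now let $\kappa=1$. Starting from $z_0=x$, choose $z_j'$ by (15) with $P=e$, and put $z_{j+1}=fz_j'$. The limit $y^+=\lim_j f^{-j}z_j'$ lies in $W^u(x)$ at uniformly bounded distance from $x$. It satisfies $d(f^jy^+,z'_j)\le\sum_{i\ge1}u_i(f)$ for all $j\geq 0$. Recall that $A$ is uniformly close to the function $DG_b(y)$, whose Lipschitz constant does not depend on $m$. Hence $\log\|A(f^jy^+)\|>\frac12$ for all $j\ge0$. Taking $P=e^{-1}$ gives $y^-$ in the same way.

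This proves (±). Lemma 1 and Theorem C(I) give Theorem A for $\kappa=1$, in a $C^1$ neighborhood of $F$.

### 6.4. The case $\kappa\ge2$

Now assume also that $f$ lies in a fixed bounded $C^{1+\alpha}$ neighborhood of $F$.

**Hölder continuity.** We show that $A$ is $\beta$-Hölder on $\Lambda_f$ with constant $C_m$, where $\beta>0$ *does not depend on $m$*. The argument is the usual one for invariant bundles.

There is $C_1$, independent of $m$, with $\|Df^{\pm1}\|\le e^{C_1m}$. The chain rule gives
$$\|Df^j(z)-Df^j(z')\|\le C_me^{3C_1mj}d(z,z')^\alpha\qquad(z,z'\in\Lambda_f).$$
Let $v\in E^{cs}_z$ be a unit vector, and write $v=v^{cs}+v^u$ in the splitting at $z'$. Since $\|Df^j|E^{cs}\|\le C_m\Gamma^j$,
$$\|Df^j(z')v^u\|\le C_m\Gamma^j+C_me^{3C_1mj}d(z,z')^\alpha .$$
Take $m$ so large that $\Gamma\lambda^{m/4}\le1$. Then (P1) gives
$$\|v^u\|\le C_m\big(\lambda^{mj/4}+e^{3C_1mj}d(z,z')^\alpha\big).$$
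For $0<d(z,z')<1$, choose the largest $j$ with $e^{3C_1mj}\le d(z,z')^{-\alpha/2}$. This yields $\|v^u\|\le C_md(z,z')^\beta$, where
$$\beta=\min\Big\{\frac\alpha2,\ \frac{\alpha|\log\lambda|}{24C_1}\Big\}.$$
The same argument for $f^{-1}$ applies to $E^c\oplus E^u$. The transverse intersection $E^c$ of these two bundles is therefore $\beta$-Hölder, and so is $A$.

**Distortion.** We claim that for $m$ large and $f$ close to $F$,
$$f^tz'\in W^u_r(f^tz)\quad\Longrightarrow\quad\|A^t(z')A^t(z)^{-1}-\mathrm{Id}\|\le\tfrac1{100}\qquad(t\geq 0).\tag{17}$$
Put $w=f^tz$ and $w'=f^tz'$. Telescoping the products $A^j(f^{-j}w')A^j(f^{-j}w)^{-1}$ bounds this norm by
$$\sum_{j\ge1}\Gamma^{2j}\,\|A(f^{-j}w')-A(f^{-j}w)\|.$$
By (16), the $j$-th term is at most $C_m(\Gamma^2\lambda^{m\beta/2})^j$. As $\beta$ does not depend on $m$, the series converges uniformly in $f,w,w'$ once $m$ is large.

For fixed $j$, the supremum of the $j$-th term over $w,w'$ has upper limit at most $C\Gamma^{2j}\lambda^{mj}$ as $f\to F$. This follows from (16), because $A$ approaches the Lipschitz function $DG_b(y)$ uniformly. For large $m$ we have $\sum_{j\geq1} C\Gamma^{2j}\lambda^{mj}<\frac1{200}$, which proves (17).

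By (17), the difference $|a_t(z)-a_t(z')|$ is uniformly bounded for such pairs. Two points of an unstable disc of any given radius are joined by a bounded number of steps of length less than $r$. This proves (H2).

**Steering.** Let $z\in\Lambda_f$, $t\ge0$ and $B=A^t(z)$. Write $B=QU$ with $Q$ positive definite symmetric and $U$ orthogonal. Put $P=Q^{-1/\max(1,\langle B\rangle)}$. Then $P\in\mathcal P$ and
$$\langle PB\rangle=\max(\langle B\rangle-1,0).$$
By (15) there is $z'$ with $f^tz'\in W^u_r(f^tz)$ and $A(f^tz')=EP$, where $\langle E\rangle<\frac15$. By (17), $A^t(z')=JB$ with $\|J-\mathrm{Id}\|\le\frac1{100}$. Hence $\|PJP^{-1}-\mathrm{Id}\|\le e^2/100$, so $\langle PJP^{-1}\rangle<\frac1{10}$. From
$$A^{t+1}(z')=E\,(PJP^{-1})\,(PB)$$
we conclude that
$$\langle A^{t+1}(z')\rangle\le\max\big(\langle A^t(z)\rangle-\tfrac12,\ \tfrac12\big).$$

Repeat this at the times $t,t+1,\dots,t+s-1$. If $s\ge2\langle A^t(z)\rangle+1$, the final point $z''$ satisfies $\langle A^{t+s}(z'')\rangle\le\frac12$. By (P1), the distance from $f^tz$ to $f^tz''$ in the unstable leaf is at most $C_mr\sum_{j\ge0}\lambda^{mj/2}$, which does not depend on $z$, $t$ or $s$. This proves (H3), with a bounded sequence $e_n$.

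Conditions (H1), (H2) and (H3) therefore hold on a $C^{1+\alpha}$ neighborhood of $F$. Theorem C(I) completes the proof of Theorem A. ∎

## References

[A] S. Alpern, *Generic properties of measure preserving homeomorphisms*, Lecture Notes in Math. 729, Springer, 1979.

[BBD1] J. Bochi, C. Bonatti, L. J. Díaz, *Robust vanishing of all Lyapunov exponents for iterated function systems*, Math. Z. 276 (2014); arXiv:1211.3435.

[BBD2] J. Bochi, C. Bonatti, L. J. Díaz, *Robust criterion for the existence of nonhyperbolic ergodic measures*, Comm. Math. Phys. 344 (2016).

[BBD3] C. Bonatti, L. J. Díaz, J. Bochi, *A criterion for zero averages and full support of ergodic measures*, arXiv:1609.07764.

[BD] C. Bonatti, L. J. Díaz, *Abundance of $C^1$-robust homoclinic tangencies*, Trans. Amer. Math. Soc. 364 (2012).

[BDK] C. Bonatti, L. J. Díaz, D. Kwietniak, *Robust existence of nonhyperbolic ergodic measures with positive entropy and full support*, arXiv:1810.02384.

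[BZ] C. Bonatti, J. Zhang, *On the existence of non-hyperbolic ergodic measures as the limit of periodic measures*, Ergodic Theory Dynam. Systems 39 (2019).

[Bu] D. Burguet, *Topological and almost Borel universality for systems with the weak specification property*, Ergodic Theory Dynam. Systems 40 (2020).

[CM] N. Chandgotia, T. Meyerovitch, *Borel subsystems and ergodic universality for compact $\mathbb Z^d$-systems via specification and beyond*, Proc. London Math. Soc. 123 (2021).

[DGR] L. J. Díaz, K. Gelfert, M. Rams, *Loosely Bernoulli zero exponent measures for elliptic matrix cocycles*, arXiv:2311.09351.

[DGRZ] L. J. Díaz, K. Gelfert, M. Rams, J. Zhang, *Full flexibility of entropies among ergodic measures for partially hyperbolic diffeomorphisms*, arXiv:2505.03079.

[DW] T. Downarowicz, B. Weiss, *Entropy theorems along times when $x$ visits a set*, Illinois J. Math. 48 (2004).

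[FNR] A. Fakhari, M. Nassiri, H. Rajabzadeh, *Stable local dynamics: expansion, quasi-conformality and ergodicity*, arXiv, 2021.

[GIKN] A. Gorodetski, Yu. Ilyashenko, V. Kleptsyn, M. Nalsky, *Nonremovability of zero Lyapunov exponents*, Funct. Anal. Appl. 39 (2005).

[Go] N. Gourmelon, *Adapted metrics for dominated splittings*, Ergodic Theory Dynam. Systems 27 (2007).

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[Ka] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980).

[KN] V. Kleptsyn, M. Nalsky, *Stability of the existence of nonhyperbolic measures for $C^1$-diffeomorphisms*, Funct. Anal. Appl. 41 (2007).

[Kr] W. Krieger, *On entropy and generators of measure-preserving transformations*, Trans. Amer. Math. Soc. 149 (1970).

[N] M. Nalsky, *Nonhyperbolicity of invariant measures on a maximal attractor* (in Russian), arXiv, July 2008.

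[Pl] R. V. Plykin, *Sources and sinks of A-diffeomorphisms of surfaces*, Math. USSR-Sb. 23 (1974).

[PS] E. Pujals, M. Sambarino, *A sufficient condition for robustly minimal foliations*, Ergodic Theory Dynam. Systems 26 (2006).

[QS] A. Quas, T. Soo, *Ergodic universality of some topological dynamical systems*, Trans. Amer. Math. Soc. 368 (2016).

[V] P. Varandas, *Entropy and Poincaré recurrence from a geometrical viewpoint*, Nonlinearity 22 (2009); arXiv:0809.2938.

[WZ] X. Wang, J. Zhang, *Ergodic measures with multi-zero Lyapunov exponents inside homoclinic classes*, J. Dynam. Differential Equations 32 (2020).
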